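\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dens}{\operatorname{dens}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title{Large copies of $\ell_1(\tau)$ in injective Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that the density $\alpha$ of an infinite dimensional injective Banach space $X$ is the supremum of the cardinals $\tau$ such that $X$ contains $\ell_1(\tau)$. The supremum is attained whenever $\alpha$ is regular and not strongly inaccessible, and whenever $\cf\alpha\le\omega_2$. If $X$ does not contain $\ell_\infty(\omega_1)$, it is attained for every $\alpha$. In these cases the Balcar--Fran\v ek theorem, which covers the $1$-injective spaces, extends to all injective spaces. It follows that two injective spaces of the same successor density are quotients of each other. Attainment at the remaining limit cardinals is left open.
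\end{abstract}

\maketitle

\section{Injective spaces}

Banach spaces are real, operators are bounded and linear, and $\dens X$ is the density character of $X$. We say that $X$ contains $Y$ if $Y$ is isomorphic to a subspace of $X$. An operator $T$ \emph{fixes} $\ell_1(\tau)$ if it maps some bounded family to a family equivalent to the unit vector basis of $\ell_1(\tau)$. A Stonean space is an extremally disconnected compact Hausdorff space. A space is $\kappa$-cc if it has no $\kappa$ pairwise disjoint nonempty open sets. We write $\kappa\ll\theta$ if $\kappa<\theta$ and $\rho^{<\kappa}<\theta$ for all $\rho<\theta$. Our references are \cite{lacey} for Stonean spaces, \cite{AB} for vector lattices and \cite{jech} for set theory.

\begin{definition}
A Banach space $X$ is injective if every operator into $X$ from a subspace of a Banach space extends to the whole space. It is $1$-injective if the extension can always be chosen with the same norm.
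\end{definition}

The $1$-injective spaces are the spaces $C(K)$ with $K$ Stonean. Balcar and Fran\v ek \cite{BF} proved that an infinite complete Boolean algebra has an independent family of its own cardinality. Hence an infinite dimensional $1$-injective space $X$ contains $\ell_1(\dens X)$. Whether this holds for all injective spaces belongs to the circle of problems on their dimension raised by Rosenthal in \cite[Section 6]{acta}. Argyros \cite{argyros} answered one of them under GCH, by showing that $(\dens X)^\omega=\dens X$.

For arbitrary subspaces of $C(K)$ there are embedding theorems of Haydon \cite{haydon} and of Argyros and Tsarpalias \cite{AT}: if $K$ is $\kappa$-cc, $\alpha$ is regular and $\kappa\ll\alpha$, then every subspace of density $\alpha$ contains $\ell_1(\alpha)$. This requires a chain condition which is small compared with $\alpha$, and it never applies to a cardinal such as $\aleph_{\omega+1}$. We prove the following, with no assumption on cardinal arithmetic.

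\begin{theorem}\label{main}
Let $X$ be an infinite dimensional injective Banach space of density $\alpha$. Then $X$ contains $\ell_1(\tau)$ for every $\tau<\alpha$. It contains $\ell_1(\alpha)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha$ is regular and not strongly inaccessible;
\item[(b)] $X$ does not contain $\ell_\infty(\omega_1)$;
\item[(c)] $\alpha\le\rho^\omega$ for some $\rho<\alpha$;
\item[(d)] $\cf\alpha\le\omega_2$, or $\cf\alpha=\lambda^+$ where $\lambda^{<\lambda}=\lambda$.
\end{itemize}
\end{theorem}

Thus the problem is settled for all successor densities, and for all densities in case (b). The theorem leaves out some limit cardinals, which are described in Section \ref{remaining}.

\begin{corollary}
In each of the cases {\rm(a)--(d)} we have $\dens X^*=2^\alpha$, and every injective space of density at most $\alpha$ is a quotient of $X$.
\end{corollary}

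\begin{proof}
The space $X^*$ has cardinality at most $2^\alpha$ and maps onto $\ell_\infty(\alpha)$. A space of density at most $\alpha$ is the image of $\ell_1(\alpha)$ under an operator. If the space is injective, this operator extends to $X$.
\end{proof}

To prove the theorem we regard $X$ as the range of a projection on a space $C(K)$ and discard from the projection all its components of small range. The modulus $\Phi$ of what is left satisfies $\Phi\le\Phi^2$. This inequality gives a dichotomy: either many pieces of $X$ can be glued into a large copy of $\ell_1(\tau)$, or $K$ can be replaced by a space with a stronger chain condition.

We will use the following standard facts. Let $K$ be Stonean. Suprema and infima of subsets of $C(K)$ are taken in the Dedekind complete lattice $C(K)$. The operators on $C(K)$ also form a Dedekind complete vector lattice. For $g\ge0$ we have
\begin{equation}\label{RK}
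\begin{aligned}
|T|g&=\sup\{T(gf):\|f\|\le1\},\\
(S\wedge T)g&=\inf\{Sh+T(g-h):0\le h\le g\}.
\end{aligned}
\end{equation}
Moreover $\|T\|=\||T|1\|$ and $|ST|\le|S||T|$. We write $T(g\,\cdot)$ for the operator $f\mapsto T(gf)$.

A family $(g_i)_{i\in J}$ of nonnegative functions in $C(K)$ is \emph{summable} if its finite sums are uniformly bounded. For $A\subseteq J$ let $g_A$ be the supremum of the finite sums over subsets of $A$. The map $A\mapsto g_A$ is finitely additive. If $|h_i|\le g_i$, then $\sum_{i\in A}h_i$ is defined by summing the positive and the negative parts separately, and its modulus is at most $g_A$.

\begin{lemma}\label{ros}
Let $K$ be Stonean, $T$ an operator on $C(K)$, $(g_i)_{i\in J}$ an infinite summable family, $t_i\in K$ for $i\in J$, and $\varepsilon>0$. There are $I\subseteq J$ with $|I|=|J|$ and clopen sets $u_i\ni t_i$ such that
$$\Big|T\Big(\sum_{j\in I}g_jf_j\Big)-T(g_if_i)\Big|\le\varepsilon\quad\text{on }u_i$$
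whenever $i\in I$ and $\|f_j\|\le1$ for all $j\in I$.
\end{lemma}

\begin{proof}
The formulas $m_i(A)=(|T|g_A)(t_i)$ define uniformly bounded, nonnegative, finitely additive measures on the subsets of $J$. By Rosenthal's lemma \cite{studia} there is $I\subseteq J$ of cardinality $|J|$ with $m_i(I\setminus\{i\})<\varepsilon$ for all $i\in I$. Choose $u_i$ so that $|T|g_{I\setminus\{i\}}<\varepsilon$ on $u_i$.
\end{proof}

\section{Amplitudes}

In this section and the next, $\kappa$ is a regular uncountable cardinal, $K$ is a $\kappa$-cc Stonean space and $T$ is an operator on $C(K)$. An infinite cardinal $\nu$ is called \emph{closed} if $\nu^{<\kappa}=\nu$. In that case $\nu\ge2^\omega$ and $\kappa\ll\nu^+$. The cardinal $\rho^{<\kappa}$ is closed for every $\rho\ge2$. An operator is \emph{$\nu$-small} if its range has cardinality at most $\nu$.

The chain condition is used through the following fact.
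\begin{itemize}
\item[$(*)$] The supremum of a bounded subset of $C(K)$ is the supremum of fewer than $\kappa$ of its elements. The same holds for infima.
\end{itemize}
Indeed, for each rational $r$ it suffices to keep fewer than $\kappa$ elements $f$ for which the union of the sets $\{f>r\}$ is dense in the union of all such sets. In particular, a summable family has fewer than $\kappa$ nonzero members.

A \emph{complete sublattice} is a linear subspace $E\subseteq C(K)$ containing $1$ and the suprema of its nonempty bounded subsets. If $\nu$ is closed, then by $(*)$ every set of cardinality at most $\nu$ lies in a complete sublattice of cardinality at most $\nu$. For $w\in C(K)$ put
$$w^E=\inf\{e\in E:e\ge w\}\in E .$$
The map $w\mapsto w^E$ is sublinear. By the Hahn--Banach--Kantorovich theorem, for each $w$ it dominates a linear map $Q:C(K)\to E$ with $Qw=w^E$. Such a map is a positive projection onto $E$, and it has norm one.

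The first lemma is a form of the pressing down argument known from \cite{shelah} and \cite{AT}.

\begin{lemma}\label{fodor}
Let $\theta$ be regular with $\kappa\ll\theta$, and let $w_\xi\in C(K)$ for $\xi<\theta$. There are $S\subseteq\theta$ of cardinality $\theta$ and $a,b\in C(K)$ such that $a\le w_\xi\le b$ for $\xi\in S$, and
$$\inf_{\xi\in S'}w_\xi=a,\qquad \sup_{\xi\in S'}w_\xi=b$$
for every $S'\subseteq S$ of cardinality $\theta$.
\end{lemma}

\begin{proof}
Choose an increasing chain $(E_\xi)_{\xi<\theta}$ of complete sublattices of cardinality less than $\theta$ with $w_\xi\in E_{\xi+1}$. By $(*)$ we can take $E_\xi=\bigcup_{\eta<\xi}E_\eta$ when $\cf\xi=\kappa$. For such $\xi$ the functions $-(-w_\xi)^{E_\xi}$ and $w_\xi^{E_\xi}$ belong to an earlier member of the chain. By Fodor's lemma they have constant values $a$ and $b$ on a set $S$ of cardinality $\theta$.

Let $S'\subseteq S$ have cardinality $\theta$ and put $z=\sup_{\xi\in S'}w_\xi\le b$. By $(*)$ we have $z\in E_\xi$ for some $\xi\in S'$. As $z\ge w_\xi$, it follows that $z\ge b$. The infimum is treated in the same way.
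\end{proof}

\begin{definition}
Let $w,o\in C(K)$ and $Y\subseteq C(K)$. We say that $w$ covers $o$ over $Y$ if every $y\in Y$ with $y\ge w$ or $y\ge-w$ satisfies $y\ge o$. We call $o$ a $\theta$-amplitude of $T$ if for every $Y$ of cardinality less than $\theta$ there is $f$ with $\|f\|\le1$ such that $Tf$ covers $o$ over $Y$.
\end{definition}

The zero function is an amplitude, and every amplitude is at most $\|T\|$.

\begin{lemma}\label{ell1}
Let $o_\xi$ be a $\theta_\xi$-amplitude of $T$ for each $\xi<\tau$. Let $V$ be a linear subspace containing $1$ and all the $o_\xi$, with $|V|+|\xi|<\theta_\xi$ for all $\xi$. Then there are $f_\xi$ of norm at most one such that every finite sum $\sum c_\xi Tf_\xi$ covers $\sum|c_\xi|o_\xi$ over $V$. In particular,
$$\max_u\Big|\sum c_\xi Tf_\xi\Big|\ge\max_u\sum|c_\xi|o_\xi$$
for every nonempty clopen set $u$ with $1_u\in V$.
\end{lemma}

\begin{proof}
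Choose $f_\xi$ recursively so that $w_\xi=Tf_\xi$ covers $o_\xi$ over the linear span of $V\cup\{w_\eta:\eta<\xi\}$. Suppose that $y\in V$ and $y\ge\sum_{k\le n}c_kw_{\xi_k}$, where $\xi_1<\dots<\xi_n$ and $c_k\ne0$. The function $(y-\sum_{k<n}c_kw_{\xi_k})/|c_n|$ dominates $w_{\xi_n}$ or $-w_{\xi_n}$, so it dominates $o_{\xi_n}$. Thus $y-|c_n|o_{\xi_n}\in V$ dominates $\sum_{k<n}c_kw_{\xi_k}$. By induction $y\ge\sum_{k\le n}|c_k|o_{\xi_k}$. The same applies to the coefficients $-c_k$.

For the last assertion take $y=r1_u+M1_{K\setminus u}$, where $r$ is its left-hand side and $M$ is large.
\end{proof}

\begin{lemma}\label{exist}
Let $\theta$ be regular with $\kappa\ll\theta$, and let $u$ be clopen. Suppose that $\|f_\xi\|\le1$ and $\max_u|Tf_\xi-Tf_\eta|>\delta$ for all distinct $\xi,\eta<\theta$. Then $T$ has a $\theta$-amplitude $o\ge0$ with $\max_uo>\delta/2$.
\end{lemma}

\begin{proof}
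Apply Lemma \ref{fodor} to $w_\xi=Tf_\xi$ and put $o=(b-a)/2$. Then $o\ge0$ and $\max_uo>\delta/2$.

If $z\not\ge b$, then $z\ge w_\xi$ holds for fewer than $\theta$ indices $\xi\in S$, and similarly for $a$. So, given $Y$ with $|Y|<\theta$, we can choose first $\xi\in S$ and then $\eta\in S$ such that for all $y\in Y$
\begin{align*}
w_\xi\ge b-2y&\ \Rightarrow\ a\ge b-2y, & w_\xi\le a+2y&\ \Rightarrow\ b\le a+2y,\\
w_\eta\le w_\xi+2y&\ \Rightarrow\ b\le w_\xi+2y, & w_\eta\ge w_\xi-2y&\ \Rightarrow\ a\ge w_\xi-2y.
\end{align*}
Put $f=(f_\eta-f_\xi)/2$. If $y\ge Tf$, the left column gives $y\ge o$. If $y\ge-Tf$, the right column does.
\end{proof}

The next lemma is needed only for singular densities.

\begin{lemma}\label{glue}
Let $\nu$ be closed, let $\varepsilon>0$, and let $o_n$, $n<N$, be $\nu^+$-amplitudes of $T$. Suppose that $0<N<\omega$, or that $N=\omega$ and $\kappa=\omega_1$. Then $\sup_no_n-\varepsilon$ is a $\nu^+$-amplitude of $T$.
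\end{lemma}

\begin{proof}
We start with an observation. Let $o$ be a $\nu^+$-amplitude, $|Y|\le\nu$, and let $R$ be a positive $\nu$-small operator. Then there is $f$ in the unit ball such that $Tf$ covers $o$ over $Y$ and $\|R|f|\|$ is as small as we wish.

To see this, take $(f_\xi)_{\xi<\nu^+}$ from Lemma \ref{ell1}, with $o_\xi=o$ and $V\supseteq Y$. As $R$ has at most $\nu$ values, we can choose successively $d_l=(f_{\xi_l}-f_{\eta_l})/2$, $l<M$, with all indices distinct and $R(d_kd_l)=0$ for $k<l$. Let $f$ be the average of the $d_l$. Then $Tf$ covers $o$ over $Y$, and $R(f^2)\le\|R\|/M$. By the Cauchy--Schwarz inequality, $R|f|\le\|R\|/\sqrt M$.

Now fix $Y$ with $|Y|\le\nu$. If $N$ is finite, put $n(m)=m$ for $m<N$. If $N=\omega$, identify $\omega$ with the tree $\{0,1\}^{<\omega}$ by a bijection and let $n(m)$ be the length of the node $m$. Let $E$ be a complete sublattice of cardinality at most $\nu$ containing $Y$ and all the $o_n$, and let $Q$ be a positive projection onto $E$.

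We construct $f_m$ in the unit ball and positive projections $\Lambda_m^+,\Lambda_m^-$ onto $E$, for $m<N$, such that
\begin{equation}\label{readers}
\Lambda_m^\pm(\pm Tf_m)\ge o_{n(m)},\qquad \Lambda_m^\pm|T||f_l|\le\varepsilon2^{-l-2}\quad(l\ne m).
\end{equation}
At step $m$ take a complete sublattice $E_m\supseteq E$ of cardinality at most $\nu$ containing $|T||f_l|$ for $l<m$. By the observation there is $f_m$ such that $Tf_m$ covers $o_{n(m)}$ over $E_m$ and
$$\Big(Q+\sum_{l<m}(\Lambda_l^++\Lambda_l^-)\Big)|T||f_m|\le\varepsilon2^{-m-2}.$$
Choose positive projections $Q_m^\pm$ onto $E_m$ with $Q_m^\pm(\pm Tf_m)=(\pm Tf_m)^{E_m}\ge o_{n(m)}$. Put $\Lambda_m^\pm=QQ_m^\pm$. These operators agree with $Q$ on $E_m$, so \eqref{readers} holds.

Put $p_m=\prod_{l<m}(1-|f_l|)$ and $g_m=p_m|f_m|=p_m-p_{m+1}$. The family $(g_m)$ has sum at most $1$. So for $B\subseteq N$ the function $f_B=\sum_{m\in B}p_mf_m$ has norm at most one. For $m\in B$ and $k>m$, with $B\setminus k=\{l\in B:l\ge k\}$,
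$$|f_B-f_m|\le2\sum_{l<k,\ l\ne m}|f_l|+g_{B\setminus k}.$$
By \eqref{readers},
$$\Lambda_m^\pm(\pm Tf_B)\ge o_{n(m)}-\varepsilon-h^\pm_{m,B},\qquad\text{where } h^\pm_{m,B}=\inf_k\Lambda_m^\pm|T|g_{B\setminus k}.$$

If $N$ is finite, take $B=N$. Then all $h^\pm_{m,B}$ vanish. If $N=\omega$, let $B$ range over the branches of the tree. Distinct branches have finite intersection. Hence, for fixed $m$ and a fixed sign, the finite sums of the functions $h^\pm_{m,B}$ are at most $\Lambda_m^\pm|T|1$. Since $\kappa=\omega_1$, only countably many of these functions are nonzero. So there is a branch $B$ for which all $h^\pm_{m,B}$ vanish.

In both cases $\{n(m):m\in B\}=N$. If $y\in Y$ and $y\ge\pm Tf_B$, then $y=\Lambda_m^\pm y\ge o_{n(m)}-\varepsilon$ for every $m\in B$. Thus $Tf_B$ covers $\sup_no_n-\varepsilon$ over $Y$.
\end{proof}

\section{The large part of an operator}

\begin{lemma}\label{band}
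If $\nu$ is closed, the $\nu$-small operators on $C(K)$ form a band.
\end{lemma}

\begin{proof}
They form a linear space which is stable under composition with any operator on either side. Since $\nu^{<\kappa}=\nu$, an operator is $\nu$-small as soon as its kernel contains the intersection of the kernels of fewer than $\kappa$ $\nu$-small operators. In particular, norm limits of $\nu$-small operators are $\nu$-small. Below, $f$ denotes a function of norm at most one.

Let $R$ be $\nu$-small. By \eqref{RK} and $(*)$ there are fewer than $\kappa$ functions $g_j$ in the unit ball with $|R|1=\sup_jRg_j$. The operators $|R|-R(g_j\,\cdot)$ are positive, so
$$\big||R|f-R(g_jf)\big|\le|R|1-Rg_j.$$
If $R(g_jf)=0$ for all $j$, then $|R|f=0$. Hence $|R|$ is $\nu$-small.

Next let $R\ge0$ be $\nu$-small and let $S$ be a component of $R$, that is, $S\wedge(R-S)=0$. There are fewer than $\kappa$ functions $0\le g_j\le1$ such that the right-hand sides of the inequalities
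$$|Sf-R(g_jf)|\le S(1-g_j)+(R-S)g_j$$
have infimum zero. As before, $S$ is $\nu$-small. By Freudenthal's spectral theorem, every $S$ with $|S|\le R$ is a norm limit of linear combinations of components of $R$. So the $\nu$-small operators form an order ideal.

Finally let $R$ be the supremum of an upward directed family of positive $\nu$-small operators. For a subfamily $(R_j)$ of cardinality less than $\kappa$ we have $R1=\sup_jR_j1$. As $|Rf-R_jf|\le R1-R_j1$, the operator $R$ is $\nu$-small.
\end{proof}

For closed $\nu$ there is therefore a unique operator $T_\nu$ which is disjoint from all $\nu$-small operators and for which $T-T_\nu$ is $\nu$-small. We put
$$\Phi_\nu=|T_\nu|.$$
If $\nu\le\nu'$ are closed, then $\Phi_{\nu'}\le\Phi_\nu\le|T|$.

\begin{lemma}\label{local}
Let $\nu$ be closed, $g\ge0$, $\delta>0$, and let $u$ be clopen with $\max_u\Phi_\nu g>\delta$. Then $T(g\,\cdot)$ has a $\nu^+$-amplitude $o\ge0$ with $\max_uo>\delta/4$.
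\end{lemma}

\begin{proof}
Put $S=1_uT(g\,\cdot)$ and $S'=1_uT_\nu(g\,\cdot)$. By \eqref{RK}, $\|S'\|>\delta$. Since $|S'|\le\|g\|\Phi_\nu$, the operator $S'$ is disjoint from all $\nu$-small operators. As $S-S'$ is $\nu$-small, we get $|S-R|\ge|S'|$, and so $\|S-R\|>\delta$, for every $\nu$-small $R$.

In the image of the unit ball under $S$ take a maximal set with mutual distances greater than $\delta/2$. If it had cardinality at most $\nu$, it would lie in the range of a $\nu$-small projection $Q$ of norm one. This would give $\|S-QS\|\le\delta$. So the set has at least $\nu^+$ elements, and Lemma \ref{exist} applies.
\end{proof}

We now glue functions along the branches of a tree whose levels carry $\ell_1$-families. For Boolean algebras this is a known way of enlarging independent families; compare \cite{BF} and the proof of \cite[Theorem 1.4]{KS}.

\begin{proposition}\label{tree}
Let $\sigma<\kappa$ be an infinite regular cardinal, and let $(\nu_i)_{i<\sigma}$ be an increasing sequence of closed cardinals with supremum $\mu$. Suppose that there are $\delta>0$, an unbounded $J\subseteq\sigma$ and a summable family $(g_i)_{i\in J}$ such that $\|\Phi_{\nu_i}g_i\|>\delta$ for all $i\in J$. Then $T$ fixes $\ell_1(\mu^\sigma)$.
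\end{proposition}

\begin{proof}
Choose $t_i$ with $(\Phi_{\nu_i}g_i)(t_i)>\delta$, and let $I$ and $u_i$ be given by Lemma \ref{ros} for $\varepsilon=\delta/8$. For $i\in I$ the set $L_i=\prod_{j\in I\cap i}\nu_j$ has cardinality at most $\nu_i$. By Lemmas \ref{local} and \ref{ell1} there are $f_{i,s}$, $s\in L_i$, in the unit ball with
$$\max_{u_i}\Big|\sum_sc_sT(g_if_{i,s})\Big|\ge\frac\delta4\sum_s|c_s|$$
for all finite sums. For $x\in\prod_{i\in I}\nu_i$ put $f_x=\sum_{i\in I}g_if_{i,x|i}$.

Given distinct $x_1,\dots,x_n$, choose $i\in I$ for which the restrictions $x_k|i$ are distinct. Evaluating on $u_i$ we obtain
$$\Big\|\sum_kc_kTf_{x_k}\Big\|\ge\Big(\frac\delta4-\frac\delta8\Big)\sum_k|c_k|.$$
Finally $\prod_{i\in I}\nu_i=\mu^\sigma$, because $I$ is unbounded in $\sigma$ \cite[Lemma 5.9]{jech}.
\end{proof}

\section{Projections}

The \emph{support} of an operator $S$ on $C(K)$, where $K$ is Stonean, is the complement $F$ of the union of all clopen sets $v$ with $|S|1_v=0$. The function $Sf$ depends only on $f|F$. The Gleason cover $L$ of $F$ is a Stonean space with the same chain conditions as $F$, and $C(F)\subseteq C(L)$. Since $C(K)$ is injective, $S$ factors through $C(L)$.

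\begin{lemma}\label{families}
Let $K$ be Stonean and let $\Phi$ be a positive operator on $C(K)$ with $\Phi\le\Phi^2$. Suppose that $\lambda$ is uncountable and the support of $\Phi$ is not $\lambda$-cc. Then there are $\delta>0$ and a summable family $(g_k)_{k<\lambda}$ with $\|\Phi g_k\|>\delta$ for all $k$. If $\lambda$ is regular, we can have $\delta=1/2$ and sum at most $1$.
\end{lemma}

\begin{proof}
Choose clopen sets $v_k\subseteq K$, $k<\lambda$, whose traces on the support are nonempty and pairwise disjoint. The functions $h_k=\Phi1_{v_k}$ are nonzero, their finite sums are at most $\Phi1$, and $h_k\le\Phi h_k$. If $\cf\lambda>\omega$, then $\lambda$ of them have norm greater than some $\delta>0$, as required.

If $\lambda$ is regular, we improve the constant by the blocking argument of James \cite{james}. The norms of the tail sums $h_{[\gamma,\lambda)}$ are nonincreasing, so they have a constant value $r>0$ for $\gamma\ge\gamma_0$. Choose $\lambda$ pairwise disjoint finite sets $s\subseteq[\gamma_0,\lambda)$ with $\|h_s\|>r/2$. The functions $h_s/r$ form the required family.

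Let $\cf\lambda=\omega$, and write $\lambda=\sup_n\lambda_n$ with increasing regular $\lambda_n>\omega_1$. For each $n$ take a family $G_n$ of cardinality $\lambda_n$ with sum at most $1$, and points $t_g$ with $(\Phi g)(t_g)>1/2$ for $g\in G_n$. We thin out these families, keeping their cardinalities, so that the sum $s_n$ of $G_n$ satisfies
$$(\Phi s_n)(t_g)=0\qquad(g\in G_l,\ l>n).$$
At step $n$ split $G_n$ into $\omega_1$ parts of cardinality $\lambda_n$, with sums $s^\beta$, $\beta<\omega_1$. For each $g$ we have $(\Phi s^\beta)(t_g)=0$ for all sufficiently large $\beta$. For each $l>n$, the same bound on $\beta$ works for $\lambda_l$ members of $G_l$; keep only those. Then replace $G_n$ by a part whose index exceeds all these countably many bounds. Each family is changed only finitely many times.

Put $S_l=\sum_{n<l}s_n$ and $g'=(g-S_l)^+$ for $g\in G_l$. Then $(\Phi g')(t_g)>1/2$. The finite sums of the $g'$, $g\in G_l$, are at most
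$$(s_l-S_l)^+\le\min(S_{l+1},1)-\min(S_l,1).$$
So the functions $g'$ from all the families together are summable.
\end{proof}

In the rest of this section $K$ is again a $\kappa$-cc Stonean space, $\kappa$ is regular and uncountable, and $T$ is an operator on $C(K)$.

\begin{lemma}\label{idem}
Let $\nu$ be closed. Suppose that $T^2-T$ is $\nu$-small and $T$ is not. Then $\Phi_\nu\le\Phi_\nu^2$ and $\|\Phi_\nu\|\ge1$. Moreover there are $g_n\ge0$, $n<\omega$, with sum at most $1$ and $\|\Phi_\nu g_n\|>1/2$.
\end{lemma}

\begin{proof}
The operator $T_\nu^2-T_\nu$ is $\nu$-small, hence disjoint from $T_\nu$. Therefore $|T_\nu|\le|T_\nu^2|\le|T_\nu|^2$. As $\Phi=\Phi_\nu$ is nonzero, $\|\Phi\|\ge1$.

For the last assertion it suffices to split any $g\ge0$ with $\|\Phi g\|>1/2$ into two nonnegative functions with the same property. Take $\eta>0$ such that $U=\{\Phi g>1/2+\eta\}$ is nonempty, and take $t\in U$. The rank one operator $Rf=(\Phi f)(t)1$ is $\nu$-small, so $\Phi\wedge R=0$. By \eqref{RK} there are $0\le h\le g$ and $s\in U$ with
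$$(\Phi h)(s)+(\Phi(g-h))(t)<\eta.$$
Then $(\Phi h)(t)>1/2$ and $(\Phi(g-h))(s)>1/2$.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $\sigma<\kappa$ be an infinite regular cardinal, and let $(\nu_i)_{i<\sigma}$ be an increasing sequence of closed cardinals with supremum $\mu$. Suppose that $T^2-T$ is $\nu_0$-small and that $T$ is not $\nu_i$-small for any $i$. Then either $T$ fixes $\ell_1(\mu^\sigma)$, or $\sigma>\omega$ and the support of some $T_{\nu_i}$ is $\sigma$-cc.
\end{proposition}

\begin{proof}
Write $\Phi_i=\Phi_{\nu_i}$, and suppose that $T$ does not fix $\ell_1(\mu^\sigma)$. We claim that for some $i<\sigma$
\begin{equation}\label{stable}
\|\Phi_i(\Phi_i-\Phi_j)1\|\le1/4\qquad\text{for all }j>i.
\end{equation}
Otherwise choose for each $i$ an index $j(i)>i$ for which this fails. Take an unbounded $J\subseteq\sigma$ such that $j(i)\le i'$ whenever $i<i'$ are in $J$. The functions $(\Phi_i-\Phi_{j(i)})1$, $i\in J$, are nonnegative and their finite sums are at most $\Phi_01$. This contradicts Proposition \ref{tree}.

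Fix $i$ as in \eqref{stable}. For $0\le g\le1$ and $j>i$, Lemma \ref{idem} gives
$$\Phi_ig\le\Phi_i\Phi_ig\le\Phi_i\Phi_jg+\Phi_i(\Phi_i-\Phi_j)1.$$
Hence $\|\Phi_ig\|\le\|T\|\,\|\Phi_jg\|+1/4$.

Suppose that $\sigma=\omega$, or that the support of $T_{\nu_i}$ is not $\sigma$-cc. By Lemma \ref{idem} or Lemma \ref{families} there is a family $(g_j)_{i<j<\sigma}$ with sum at most $1$ and $\|\Phi_ig_j\|>1/2$. Then $\|\Phi_jg_j\|>1/(4\|T\|)$ for all $j>i$, which again contradicts Proposition \ref{tree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\tau\le\alpha$ and that $X$ does not contain $\ell_1(\tau)$. We show that (a)--(d) all fail with $\tau$ in place of $\alpha$. This gives the second assertion of the theorem. It also shows that $\tau$ is not a successor cardinal, which gives the first.

\smallskip
\emph{Step 1: the initial chain condition.} Embed $X$ in a space $\ell_\infty(\Gamma)=C(\beta\Gamma)$ and let $P_0$ be a projection onto $X$. Then $|P_0|\le|P_0|^2$. Let $\kappa_0$ be the least cardinal for which the support of $P_0$ is $\kappa_0$-cc. The support is infinite, so $\kappa_0$ is regular and uncountable by the Erd\H os--Tarski theorem \cite[Theorem 7.15]{jech}.

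We claim that $X$ contains $\ell_\infty(\lambda)$ for every infinite $\lambda<\kappa_0$. For $\lambda=\omega$ this holds in every infinite dimensional injective space \cite{studia}. For $\lambda>\omega$, Lemma \ref{families} and \eqref{RK} give $\delta>0$, a summable family $(g_k)_{k<\lambda}$, functions $f_k$ in the unit ball and points $t_k$ with $P_0(g_kf_k)(t_k)>\delta$. Take $I$ from Lemma \ref{ros} for $\varepsilon=\delta/2$. Then $c\mapsto P_0(\sum_{k\in I}c_kg_kf_k)$ is an isomorphic embedding of $\ell_\infty(I)$ into $X$.

By Hausdorff's theorem on independent families, $\ell_\infty(\lambda)$ contains $\ell_1(2^\lambda)$. So $2^\lambda<\tau$ for all $\lambda<\kappa_0$.

Suppose that $2^{<\kappa_0}=\tau$. Then $\kappa_0$ is weakly inaccessible, $\cf\tau=\kappa_0$, and $\rho^\omega<\tau$ for all $\rho<\tau$. If $\tau$ is regular, it equals $\kappa_0$ and is strongly inaccessible. So (a)--(d) fail. From now on we assume that $2^{<\kappa_0}<\tau$.

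\smallskip
\emph{Step 2: a minimal chain condition.} Call a regular uncountable cardinal $\kappa$ \emph{admissible} if there are a cardinal $\nu=\nu^{<\kappa}$ with $\omega\le\nu<\tau$, a $\kappa$-cc Stonean space $K$, and operators $J:X\to C(K)$ and $P:C(K)\to X$ such that $I_X-PJ$ is $\nu$-small. Factoring $P_0$ through the Gleason cover of its support shows that $\kappa_0$ is admissible, with $\nu=2^{<\kappa_0}$.

Let $\kappa\le\kappa_0$ be the least admissible cardinal. Fix $\nu,K,J,P$ for it and put $T=JP$. The word ``closed'' now refers to this $\kappa$. Since $T$ factors through $X$, it does not fix $\ell_1(\tau)$. The operators
$$T^2-T=J(PJ-I_X)P,\qquad I_X-PTJ=(I_X-PJ)(I_X+PJ)$$
are $\nu$-small.

Let $\rho$ be closed with $\nu\le\rho<\tau$. Then $T$ is not $\rho$-small, because $|X|\ge\tau$. Also $I_X-PT_\rho J$ is $\rho$-small. Factoring $T_\rho$ through the Gleason cover of its support and using the minimality of $\kappa$, we obtain:
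\begin{itemize}
\item[$(**)$] the support of $T_\rho$ is not $\kappa'$-cc for any regular uncountable $\kappa'<\kappa$.
\end{itemize}

Let $\mu$ be the least cardinal with $\mu^{<\kappa}\ge\tau$. Then $\kappa\le\nu<\mu\le\tau$. Since every $\rho^{<\kappa}$ with $\rho\ge2$ is closed, minimality gives $\kappa\ll\mu$.

Suppose that $\sigma=\cf\mu<\kappa$. Then $\mu^\sigma=\mu^{<\kappa}\ge\tau$ by \cite[Theorem 5.20]{jech}, and $\mu$ is the supremum of an increasing $\sigma$-sequence of closed cardinals above $\nu$. The first alternative of Proposition \ref{dichotomy} is impossible because $T$ does not fix $\ell_1(\tau)$. The second contradicts $(**)$.

Hence $\cf\mu\ge\kappa$, so $\mu^{<\kappa}=\mu$ and $\mu=\tau$. We have shown that
$$\kappa\ll\tau\quad\text{and}\quad\cf\tau\ge\kappa.$$
In particular (c) fails.

The range of $T$ has cardinality at least $\tau$, and therefore density at least $\tau$. If $\tau$ were regular, the image of the unit ball would contain $\tau$ points with mutual distances greater than some $\delta>0$. By Lemmas \ref{exist} and \ref{ell1}, $T$ would fix $\ell_1(\tau)$. So $\tau$ is singular and (a) fails.

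\smallskip
\emph{Step 3: singular $\tau$.} Let $\sigma=\cf\tau$, and take an increasing sequence $(\nu_i)_{i<\sigma}$ of closed cardinals with supremum $\tau$ and $\nu_0\ge\nu+\sigma$. The functions $\Phi_{\nu_i}1$ decrease. By $(*)$ and $\sigma\ge\kappa$ they are eventually constant, and so are the operators $\Phi_{\nu_i}$. We may assume that $\Phi_{\nu_i}=\Phi$ for all $i$. By Lemma \ref{idem}, $\Phi\le\Phi^2$ and $\|\Phi\|\ge1$. For $\xi<\tau$ let $i(\xi)$ be the least $i$ with $\xi<\nu_i$. We exclude three cases by showing that in each of them $T$ fixes $\ell_1(\tau)$.

\smallskip
\emph{Case $\kappa=\omega_1$.} Let $u$ be a nonempty clopen set on which $\Phi1>1/2$, and fix $i$. By Lemma \ref{local}, the union of the sets $u\cap\{o>1/8\}$, taken over all $\nu_i^+$-amplitudes $o$ of $T$, is dense in $u$. Countably many of these sets already have dense union. By Lemma \ref{glue} there is a $\nu_i^+$-amplitude $o_i$ with $o_i\ge1/16$ on $u$. Apply Lemma \ref{ell1} to $(o_{i(\xi)})_{\xi<\tau}$.

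\smallskip
\emph{Case $\kappa\ll\sigma$.} By Lemma \ref{local} there are $\nu_i^+$-amplitudes $o_i\ge0$ with $\max o_i>1/8$. Apply Lemma \ref{fodor} to them to get $S\subseteq\sigma$ and $b$. Recursively choose an unbounded $S'\subseteq S$ with the following property: for $i\in S'$, every $y$ in the span of $1$, $b$ and $\{o_j:j\in S'\cap i\}$ which dominates $o_i$ also dominates $b$. This is possible because these spans have cardinality less than $\sigma$.

The induction in the proof of Lemma \ref{ell1} gives
$$\max\sum_{i\in S'} c_io_i\ge(\max b)\sum_{i\in S'} c_i\ge\frac18\sum_{i\in S'} c_i$$
for finite sums with $c_i\ge0$. Pass to the subsequence indexed by $S'$ and apply Lemma \ref{ell1} as in the previous case.

\smallskip
\emph{Case $\kappa=\sigma=\lambda^+$ with $\lambda>\omega$.} By $(**)$ and the Erd\H os--Tarski theorem, the support of $\Phi$ is not $\lambda$-cc. By Lemmas \ref{families} and \ref{ros} there are $\delta>0$, a summable family $(g_k)_{k\in I}$ with $|I|=\lambda$, and nonempty clopen sets $u_k$ such that $\Phi g_k>\delta$ on $u_k$ and the conclusion of Lemma \ref{ros} holds for $\varepsilon=\delta/16$.

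We argue as in the proof that regular ultrapowers are universal (see \cite{CK}). Let $\mathcal U$ be a regular ultrafilter on $I$, that is, one containing a point-finite family of $\lambda$ sets. By recursion on $i<\sigma$ we choose $\nu_i^+$-amplitudes $o_{i,k}$ of $T(g_k\,\cdot)$ so that, with
$$W_{s,k}=u_k\cap\bigcap_{i\in s}\{o_{i,k}>\delta/8\},$$
the set $D_s=\{k:W_{s,k}\ne\emptyset\}$ belongs to $\mathcal U$ for every finite $s\subseteq\sigma$.

At step $i$ there are at most $\lambda$ finite sets $s\subseteq i$. Choose $H_s\subseteq D_s$ in $\mathcal U$ so that each $k$ belongs to $H_s$ for only finitely many $s$. By Lemma \ref{local} and the finite case of Lemma \ref{glue}, we can choose $o_{i,k}$ to exceed $\delta/8$ somewhere in each $W_{s,k}$ with $k\in H_s$. Then $D_{s\cup\{i\}}\supseteq H_s$, and the recursion continues.

For each $k$ apply Lemma \ref{ell1} to $T(g_k\,\cdot)$ and $(o_{i(\xi),k})_{\xi<\tau}$, with $1_{u_k}\in V$, to get functions $f_{\xi,k}$. Put $f_\xi=\sum_{k\in I}g_kf_{\xi,k}$. Given a finite sum $\sum c_\xi Tf_\xi$, let $s$ be the set of the indices $i(\xi)$ involved and take $k\in D_s$. Evaluating on $u_k$, we see that the norm of the sum is at least $(\delta/8-\delta/16)\sum|c_\xi|$.

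\smallskip
All three cases are thus impossible. By the first, $\kappa_0\ge\kappa\ge\omega_2$. So $X$ contains $\ell_\infty(\omega_1)$ and (b) fails. By the third, $\sigma>\omega_2$. If $\sigma=\lambda^+$ with $\lambda^{<\lambda}=\lambda$, then $\kappa=\sigma$ or $\kappa\ll\sigma$, and both are excluded. So (d) fails as well.
\end{proof}

\section{The remaining cardinals}\label{remaining}

By Theorem \ref{main}, an injective space $X$ of density $\alpha$ which does not contain $\ell_1(\alpha)$ must contain $\ell_\infty(\omega_1)$ and $\ell_1(\tau)$ for all $\tau<\alpha$. Its density must be strongly inaccessible, or singular of cofinality at least $\omega_3$. In particular there is no such space of density below $\aleph_{\omega_3}$. Under GCH there is none of density below $\aleph_{\omega_{\omega+1}}$.

For singular $\alpha$ the difficulty is that the copies of $\ell_1(\nu_i)$ may be normed on different parts of $K$. Lemma \ref{glue} combines amplitudes located on countably many parts when $K$ is ccc. We have no substitute for it when uncountably many parts are involved, and we cannot answer the following.

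\begin{question}
Does an injective Banach space of density $\alpha$ contain $\ell_1(\alpha)$ also when $\alpha$ is strongly inaccessible, or an arbitrary singular cardinal?
\end{question}

\end{document}
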